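# The long-range O(N) CFT: five loops from the conformal parquet equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zheng recently expressed the thermal dimension of the long-range Ising CFT through five loops in six master integrals. For spins with $N\neq1$ components the published series stops at three loops. We obtain the five-loop result for every $N$ and every $0<d<4$, for both the singlet and the traceless bilinear. Six master integrals again suffice, and in one and two dimensions the coefficients are closed forms. The leading OPE coefficients follow through order $\epsilon^4$. The calculation solves the parquet equations at the fixed point in conformal partial waves, with no counterterms and only four irreducible graphs.

## 1 Introduction

The long-range $O(N)$ model describes $N$-component spins with couplings $J(r)\propto r^{-(d+s)}$. It includes long-range self-avoiding walks ($N=0$) and the Ising, XY and Heisenberg magnets ($N=1,2,3$). Between $s=d/2$ and the short-range crossover, its critical point is an interacting nonlocal CFT with an expansion in $\epsilon=2s-d$ [1–3].

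Far more is known for $N=1$ than for other $N$. Zheng [4] took the Ising series to eight loops. Through five loops the coefficients are exact in general $d$ and in closed form for $d=1,2$; beyond that they are mostly numerical. That work names the $O(N)$ model as a next target. For general $N$, the published results are three loops [5,6], low-order bootstrap data [7,8] and the $1/N$ correction [9].

In this article we extend the exact five-loop result of Ref. [4] to all $N$. We also obtain the traceless bilinear, which controls the crossover under spin anisotropy, and the OPE coefficients of both bilinears. We do not extend the Ising series beyond eight loops.

The method combines the parquet equations [10] with the Migdal–Polyakov bootstrap [11] and conformal harmonic analysis [12]. Skeleton equations have given low orders of the $\phi^4$ expansion [13] and four loops in $\phi^3$ theory [14], and were revisited in Ref. [15]. Our lowest-order equation is closely related to Polyakov's consistency condition [16]. The step that makes five loops tractable is an expansion by regions [17] in the exchanged dimension. The derivation is in formal perturbation theory, and all algebra was done by hand.

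## 2 The long-range O(N) model: one CFT, two descriptions

We use
$$h=\tfrac d2,\quad b=\tfrac d4,\quad a=\tfrac\epsilon4,\quad m=N+2,\quad n=N+8,\quad [dx]=\Gamma(h)\pi^{-h}d^dx .$$
A line of weight $w$ is the factor $(x^2)^{-w}$.

### 2.1 Perturbed generalized free field

The continuum theory is a generalized free field (GFF) $\phi_i$ of dimension $\Delta=b-a$, perturbed by $(\phi^2)^2$. At the infrared fixed point $\Delta$ is unchanged and the correlators are conformal [1–3]. We normalize the exact propagator to a line of weight $\Delta$.

The product $\phi_i\phi_j$ contains the singlet, traceless symmetric and antisymmetric representations, $r=\mathsf S,\mathsf T,\mathsf A$. The leading scalars have dimensions $\Delta_r=2\Delta+\gamma_r$ for $r=\mathsf S,\mathsf T$. The correlation-length exponent is $\nu=1/(d-\Delta_{\mathsf S})$, and the crossover exponent is $\nu(d-\Delta_{\mathsf T})$.

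### 2.2 Parquet equations

Let $V$ be minus the amputated connected four-point function, and let $\Pi$ be a pair of exact propagators. The parquet equations are [10]
$$V=K-\tfrac12K\Pi V,\qquad \Phi^s=V-K,\qquad K=\Phi^t+\Phi^u+\Lambda. \tag{1}$$
Here $\Phi^{t}$ and $\Phi^u$ are the crossed images of $\Phi^s$. The vertex $\Lambda$ sums the skeleton graphs that are two-particle irreducible in every channel, with $V$ at each vertex.

At the fixed point we use the standard Migdal–Polyakov prescription [11,15]. The bare vertex drops out of $\Lambda$, because for $\epsilon\ne0$ it scales differently from $V$, and conformal integrals are defined by analytic continuation in the dimensions.

Crossing acts on the $(\mathsf S,\mathsf T,\mathsf A)$ components through
$$\mathcal C=\frac1{2N}\begin{pmatrix}2&(N-1)m&N(N-1)\\2&N-2&-N\\2&-m&N\end{pmatrix}.$$
Products of such vectors are taken componentwise.

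## 3 Results

We define the constants, state the two equations to which Eq. (1) reduces, and give their solution. Appendix A derives the equations, Appendix B solves them, and Appendix C evaluates the masters in $d=1,2$.

### 3.1 Master integrals

With $\psi_j$ the polygamma functions, set
$$A=\psi_0(h)+\psi_0(1)-2\psi_0(b),\qquad B=\psi_2(b),\qquad R_j=\psi_j(h)+(-1)^j\psi_j(1).$$
These arise from expanding
$$\chi(w)=\frac{\Gamma(h-w)}{\Gamma(w)},\qquad \theta(y)=\frac{\Gamma(h+y)}{\Gamma(h)\Gamma(1-y)} .$$

For a four-regular graph with all edges of weight $b$, let $\langle f\rangle$ be its integral with an insertion of $f$. Three vertices are fixed at $0$, a unit vector and $\infty$, and the others are integrated with $[dx]$. Put
$$L=\log\frac{x_{14}^2x_{23}^2}{x_{13}^2x_{24}^2}.$$
The six masters are the convergent integrals
$$Q=\tfrac13\langle1\rangle_{K_5},\qquad Q'=\tfrac18\langle L^2\rangle_{K_5},\qquad P_4=\langle1\rangle_{\rm oct},\qquad P_4'=\langle L\rangle_{\rm oct},$$
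$$P_5=\langle1\rangle_{\overline{C_7}},\qquad Y=\int\frac{[dx_2][dx_4]\;L^2}{(x_{12}^2x_{34}^2)^h(x_{13}^2x_{24}^2)^b}\bigg|_{x_{13}^2=1}. \tag{2}$$
In the octahedron, vertices 1 and 3 are opposite and vertices 2 and 4 are adjacent. The graph $\overline{C_7}$ is the complement of the heptagon.

The masters $Q$, $P_4$ and $P_5$ are the tetrahedron, wheel and zig-zag constants of Ref. [4]. Appendix A of that paper gives them in $d=1,2$ in Gamma and ordinary hypergeometric values. With $\mathrm G$ Catalan's constant, the other three are
$$\begin{aligned}
d=1:\quad& Q'=\big(8\mathrm G+\tfrac23\pi^2\big)Q,\qquad Y=8(\pi^2+8\mathrm G)(\pi^2+16\mathrm G),\\
&P_4'=-\big(\log2+\tfrac\pi6\big)P_4-\tfrac\pi3\Gamma(\tfrac14)^4F_-,\\
d=2:\quad& Q'=4\mathrm G\,Q,\qquad Y=256\,\mathrm G^2,\qquad P_4'=-P_4\log2,
\end{aligned}\tag{3}$$
where $F_-={}_4F_3(\frac14,\frac14,\frac12,\frac12;\frac34,\frac34,1;1)$. We derive $Q'$ and $Y$ directly. We extract $P_4'$ from the Ising closed forms of Ref. [4].

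### 3.2 The fixed-point equations

Let $\eta=\epsilon-\gamma$ and $p=\gamma\eta$. The vectors $\gamma$, $p$ and $v$ below have zero $\mathsf A$ component. Define
$$k_3=5N+22,\qquad k_4=2N^2+55N+186,\qquad k_5=14N^2+189N+526,$$
$$\mathbf s=(m,2),\qquad \mathbf t=\big(m(N-1),-m\big),\qquad\sigma=(1,1,-1),\qquad g=\gamma_{\mathsf S}/m .$$

**Main result.** For $r=\mathsf S,\mathsf T$, up to $O(\epsilon^7)$,
$$\boxed{\;pD=2\,\mathcal Cv+\kappa p+\tau\,\mathcal C\big[\xi(\mathcal Cv)^2\big]+\tfrac\epsilon4Y\,\mathcal C\big[\sigma\,(\mathcal Cv)\,\mathcal C(\gamma p)\big]+\tau\Sigma\;}\tag{4}$$
Here $\tau=\chi(\Delta)^2/\theta(2a)$, and to the required orders
$$\begin{aligned}
\log\tau={}&-\tfrac12A\epsilon-\tfrac18R_1\epsilon^2+\tfrac1{96}(B-2R_2)\epsilon^3-\tfrac1{384}R_3\epsilon^4,\\
\log D={}&-\tfrac14p\big(R_1+\tfrac14R_2\epsilon+\tfrac1{24}R_3\epsilon^2\big)+\tfrac1{192}R_3p^2,\\
\log\frac v{\tau\gamma^2}={}&\tfrac14R_1\gamma^2+\tfrac1{16}R_2\epsilon\eta(2\epsilon+\eta)+\tfrac1{64}R_1^2\epsilon\eta^2(\epsilon-4\eta)+\kappa\frac{\epsilon+\eta}\gamma\\
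&+\tfrac1{384}R_3\big(2\epsilon^4-8\epsilon^3\eta+17\epsilon^2\eta^2-28\epsilon\eta^3+2\eta^4\big),\\
\kappa={}&-\tfrac12B\tau\,\mathcal C(\gamma p)+\tfrac18Y\,\mathcal C\big[\sigma(\mathcal Cv)^2\big]-3k_3Q'g^4\mathbf s,\\
\xi_{\mathsf S}=\xi_{\mathsf T}={}&\tfrac12(B-3R_2)\epsilon+\tfrac1{16}(5R_3+6R_1^2)\epsilon^2,\qquad\xi_{\mathsf A}=\tfrac12B\epsilon .
\end{aligned}\tag{5}$$
The irreducible graphs contribute
$$\begin{aligned}
\Sigma={}&\big[6k_3Q\lambda^4-2k_4P_4\lambda^5+(8k_5P_5+63nk_3Q^2)g^6\big]\mathbf s\\
&+Q'g^6\Big[\big(8(N-1)m^2-\tfrac5{12}k_3n^2-24k_3^2\big)\mathbf s+\tfrac{16}3mn\,\mathbf t\Big]\\
&+P_4'g^6\Big[2nk_4\mathbf s-\tfrac23(N+6)\big(5(N-1)m\,\mathbf s+n\,\mathbf t\big)\Big],\\
\epsilon\lambda={}&\big[v_{\mathsf S}+(N-1)v_{\mathsf T}\big]/N+6k_3Qg^4 .
\end{aligned}\tag{6}$$

The same quantities give the OPE coefficients $f_r$ of the two bilinears in $\phi\times\phi$. With conformal blocks normalized to unit leading coefficient in the cross-ratio $x_{12}^2x_{34}^2/(x_{13}^2x_{24}^2)$,
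$$\frac{f_r^2}{f_{r,\rm GFF}^2}=\frac{\tau\,\theta(h-\Delta_r)\,\chi\big(\frac{d-\Delta_r}2\big)^2}{\big[\partial_p(pD)-\kappa\big]_r}+O(\epsilon^5).\tag{7}$$

### 3.3 Around the generalized free field

In terms of $g$, the solution of Eq. (4) is polynomial in $N$:
$$\begin{gathered}
\Delta_{\mathsf S}=\frac{d-\epsilon}2+mg,\qquad
\Delta_{\mathsf T}=\frac{d-\epsilon}2+2g-2N\sum_{k=2}^5u_kg^k+O(g^6),\\
\epsilon=ng+\sum_{k=2}^5\epsilon_kg^k+O(g^6).
\end{gathered}\tag{8}$$

**Table 1.** Each of $\epsilon_k$ and $u_k$ is the sum of the monomials of order $k$ times the listed coefficients.

| $k$ | monomial | in $\epsilon_k$ | in $u_k$ |
|---|---|---|---|
| 2 | $A$ | $-(7N+20)$ | $1/2$ |
| 3 | $A^2$ | $(19N^2+180N+368)/4$ | $-N/8$ |
| 3 | $R_1$ | $3(N^2-12N-16)/4$ | $(8-N)/8$ |
| 3 | $Q$ | $6k_3$ | $0$ |
| 4 | $A^3$ | $-(55N^3+1422N^2+7824N+11840)/24$ | $(N^2+22N+88)/48$ |
| 4 | $AR_1$ | $-(7N^3-198N^2-1272N-1696)/8$ | $(N^2-38N-80)/16$ |
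| 4 | $R_2$ | $-(7N^3-150N^2-684N-1360)/24$ | $(N^2-26N-20)/48$ |
| 4 | $B$ | $(31N^3-1260N^2-12192N-25216)/48$ | $-(N^2-128N-512)/96$ |
| 4 | $AQ$ | $-3k_3^2$ | $0$ |
| 4 | $P_4$ | $-2k_4$ | $0$ |
| 5 | $A^4$ | $(163N^4+10952N^3+123024N^2+462656N+560128)/192$ | $-(N^3+236N^2+1904N+3136)/384$ |
| 5 | $A^2R_1$ | $(19N^4-1048N^3-16488N^2-64672N-73088)/32$ | $-(N^3-148N^2-952N-1664)/64$ |
| 5 | $R_1^2$ | $(3N^4-120N^3+3568N^2+14784N+18944)/64$ | $-(N^3-36N^2+624N+960)/128$ |
| 5 | $R_3$ | $(3N^4+24N^3+4312N^2+20256N+30080)/192$ | $-(N^3-12N^2+504N+1152)/384$ |
| 5 | $AR_2$ | $(19N^4-652N^3-6336N^2-21808N-30272)/48$ | $-(N^3-88N^2-160N+112)/96$ |
| 5 | $AB$ | $-(91N^4-6472N^3-115632N^2-566464N-831488)/96$ | $(N^3-484N^2-4240N-9728)/192$ |
| 5 | $A^2Q$ | $3k_3(25N^2+308N+720)/4$ | $-3k_3/4$ |
| 5 | $R_1Q$ | $9k_3(N^2-28N-72)/4$ | $9k_3/4$ |
| 5 | $Q^2$ | $63nk_3$ | $0$ |
| 5 | $Q'$ | $3(15N^3-1326N^2-11248N-23648)/4$ | $23N+82$ |
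| 5 | $Y$ | $N^3+42N^2+262N+424$ | $-3(N+4)/2$ |
| 5 | $AP_4$ | $6(N+4)k_4$ | $0$ |
| 5 | $P_4'$ | $2(59N^2+628N+1500)$ | $-(N+6)$ |
| 5 | $P_5$ | $8k_5$ | $0$ |

Write $\Delta_{\mathsf S}=\sum_kC_k\epsilon^k$ and $e_k=\epsilon_k/n$. Inverting the series gives
$$C_4=\frac m{n^4}\big(5e_2e_3-e_4-5e_2^3\big),\qquad C_5=\frac m{n^5}\big(6e_2e_4+3e_3^2+14e_2^4-21e_2^2e_3-e_5\big).$$

**Table 2.** Rounded singlet coefficients. We used $F_-=1.04941$ and the periods implied by Table 1 of Ref. [4]: $(P_4,P_5)=(2229.522,\ 28599.3)$ in $d=1$ and $(250.4873,\ 1548.333)$ in $d=2$.

| $N$ | $C_4$, $d=1$ | $C_5$, $d=1$ | $C_4$, $d=2$ | $C_5$, $d=2$ |
|---|---|---|---|---|
| 0 | 42.14 | −719.9 | 4.695 | −38.31 |
| 2 | 45.42 | −691.7 | 5.040 | −36.69 |
| 3 | 43.95 | −637.0 | 4.873 | −33.74 |

### 3.4 Comparison

*Ising model.* At $N=1$, in any dimension,
$$\begin{aligned}
648\,C_4={}&16P_4-8AQ-A^3-3AR_1+\tfrac{53}2B-3R_2,\\
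46656\,C_5={}&-1536P_5+384AP_4-1152P_4'-1728Q^2+(720A^2+1008R_1)Q+7152Q'\\
&-192Y-15A^4-90A^2R_1-117R_1^2-75R_3-354AB-108AR_2 .
\end{aligned}\tag{9}$$
In $d=1,2$ the first line is the closed form of Ref. [4]. With our $Q'$ and $Y$, the second reproduces every term of its $C_5$ that contains neither $P_4$ nor $F_-$. The remaining terms are used to fix $P_4'$ and are not a test.

*Three loops and large $N$.* In $d=3$, Table 1 gives $C_3=-0.3608$ and $-0.3556$ for $N=2$ and $3$, as quoted in Ref. [6]. The coefficients of $N^{k-1}$ in $\epsilon_k$ reproduce the expansion of the $1/N$ correction, Eq. (3.15) of Ref. [9], through $\epsilon^5$.

*Wilson–Fisher fixed point.* Equation (1) depends on the kinetic term only through $\Delta$. It therefore applies to the short-range model as well, with $d=4-\varepsilon$ and $\epsilon=\varepsilon-2\eta_{\rm SR}$.

Kazakov's expansion [18] gives $Q=2\zeta_3+\frac32\zeta_4\varepsilon+(\frac12\zeta_3+\frac1{16}\zeta_5)\varepsilon^2$ and $Q'=\frac52\zeta_5$. In $d=4$ one has $P_4=20\zeta_5$ and $P_5=\frac{441}8\zeta_7$ [19]. We fixed three further constants, all independent of $N$, by matching:
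$$Y=12\zeta_3,\qquad P_4'=-6\zeta_3^2,\qquad\partial_\varepsilon P_4=25\zeta_6+4\zeta_3^2-10\zeta_5 .$$
The singlet series then agrees with the five-loop result of Ref. [20] identically in $N$. With no further freedom, the traceless series at $N=-2$ gives
$$\tfrac{121}{972}\zeta_3-\tfrac8{81}\zeta_3^2+\tfrac{17}{216}\zeta_4-\tfrac{103}{243}\zeta_5-\tfrac{175}{162}\zeta_6+\tfrac{833}{216}\zeta_7-\tfrac{17}{1944}$$
for the $\varepsilon^5$ term of $d-\Delta_{\mathsf T}$. This is the known term in the fractal dimension of loop-erased random walks [21]. At $N=1$, Eq. (7) reproduces the short-range OPE coefficient through $\varepsilon^3$ [16].

## 4 Discussion

The exact five-loop data of the long-range Ising CFT extend to the whole $O(N)$ family with no increase in the number of masters. In $d=1,2$, both bilinear dimensions are now known in closed form for every $N$, two orders beyond the published series. In $d=3$ the result is exact in terms of the integrals (2), but we have not evaluated $Q'$, $Y$ and $P_4'$ there.

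The calculation is short because most of the Feynman graphs are summed by two residues. At six loops, ladders with three rungs and eight-vertex irreducible graphs enter, and further masters should be expected. Other global symmetries change the crossing matrix and the index sums, but need no new integrals as long as the bilinears do not mix.

## Appendix A. Derivation of the fixed-point equations

Define
$$\omega(y)=-y\theta(y)=\frac1{\Gamma(h)\chi(h+y)},\qquad \ell(y)=-\tfrac12\log\chi(b+y)=\psi_0(b)y+\tfrac16By^3+O(y^5).$$
The function $\ell$ is odd, and
$$\log\theta(y)=\big(A+2\psi_0(b)\big)y+\tfrac12R_1y^2+\tfrac16R_2y^3+\tfrac1{24}R_3y^4+\dots$$
We use the star–triangle relation. A vertex with weights $w_1+w_2+w_3=d$ integrates to $\Gamma(h)\prod_i\chi(w_i)$ times a triangle whose opposite sides have weights $h-w_i$. The symbol $O(k)$ denotes total order $k$ in the small parameters.

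### A.1 Partial waves

Give the four legs dimensions $b+\delta_i$. Let $U$ be the amputated scalar partial wave of dimension $h+2z$ in the channel $(12)(34)$. We normalize it so that, with its legs attached, it equals
$$e^{\sum_i[\ell(w_i)-\ell(\delta_i)]}(x_{12}^2)^{w_1-\delta_1}(x_{34}^2)^{w_3-\delta_3}\int[dx_0]\prod_{i=1}^4(x_{0i}^2)^{-b-w_i},\tag{10}$$
where $w_{1,2}=z\pm\frac12(\delta_1-\delta_2)$ and $w_{3,4}=-z\pm\frac12(\delta_3-\delta_4)$. In this normalization shadow symmetry makes $U$ even in $z$.

Two star–triangle steps amputate legs 1 and 2. They replace the three-point structure by the one with shadow dimensions on those legs, multiplied by
$$\frac{\omega(z-\bar\delta)\,\omega(-z-\bar\delta)}{\chi(b+\delta_1)\chi(b+\delta_2)},\qquad\bar\delta=\tfrac12(\delta_1+\delta_2).\tag{11}$$
The two zeros cancel the poles of that distribution from $x_1\to x_2$ and from $x_1,x_2\to x_0$. Hence $U$ is analytic in $(z,\delta_i)$ near zero. So is any vacuum graph of $U$'s with no nontrivial four-edge cut, because only such a cut can give another nearly logarithmic divergence.

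If $w_3=\delta_3$, legs 3 and 4 meet at a point, and we call this pair *local*. If both pairs are local, $U$ is the pointlike vertex with unit coefficient.

For the physical legs $\delta_i=-a$ we write $U_q$, with $q=z^2-a^2$. Then
$$U_0=\delta(x_{12})\,\delta(x_{34})\,\omega(2a)\,(x_{13}^2)^{-h-2a}.\tag{12}$$

Let $(X,X')$ denote two amputated vertices joined by four propagators, with the conformal group fixed as in Sec. 3.1. Scalar three-point structures diagonalize $X\Pi$. By Eq. (11), the eigenvalue is
$$\hat X=\mathcal B\,(X,U_q),\qquad\mathcal B=\frac1{\omega(a+z)\omega(a-z)}=-\frac1{\theta(2a)\,qD},\qquad D=\frac{\theta(a+z)\theta(a-z)}{\theta(2a)} .$$
The completeness relation [12] is
$$X=\int\frac{dz}{2\pi i}\,\mu\,\mathcal B\,\hat X\,U_q+\text{other representations},\qquad\mu=-2z^2E,\quad E=\theta(2z)\theta(-2z).\tag{13}$$
The contour runs upward, with physical poles on its right and their shadows on its left.

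The wave (10) contains the block of dimension $h+2z$ with coefficient $\chi(\Delta)^2\chi(b-z)^2/\omega(2z)$. For $\hat X=1$, the pole at $z=-a$ and its shadow then give the leading GFF block with coefficient one, which confirms the normalization of $\mu$. We will need
$$\log D=\big(R_1+R_2a+\tfrac23R_3a^2\big)q+\tfrac1{12}R_3q^2+O(5),\qquad\log E=4R_1z^2+\tfrac43R_3z^4+O(6).$$

### A.2 The two regions

Put $\rho_r(q)=(K_r,U_q)/[2\theta(2a)]$ and $k=\hat K/2$. For scalars, $k=-\rho/(qD)$. Equation (1) gives
$$\hat\Phi=-\frac{2k^2}{1+k}.$$
The bilinear is the zero of $1+k$ at $z_r=\gamma_r/2-a$, where $q_r=-p_r/4$.

We find below, consistently order by order, that $\rho=\rho(0)+\kappa q+O(7)$, with $\rho(0)=O(\epsilon^2)$ and $\kappa=O(\epsilon^3)$. The spectrum is therefore fixed by
$$pD=-4\rho(0)+\kappa p.\tag{14}$$
The full four-point function has eigenvalue $1/(1+k)$ relative to the GFF. Its residue at $z_r$ in Eq. (13) gives Eq. (7).

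Split the expansion (13) of $\Phi$ into a *soft* region, consisting of scalars with $z=O(\epsilon)$, and a *hard* region containing everything else. In the hard region we expand at fixed $z$ and take finite parts at $z=0$. The integrand is even in $z$, so there is no logarithmic overlap.

The soft integrand is rational at each order. Its integral is the sum of the residues at $z_r$ and $-a$:
$$\Phi^{\rm soft}=\frac2{\theta(2a)}\sum_{q=q_r,0}\operatorname{Res}\;zE\left[\frac1{qD-\rho}-\frac1{qD}-\frac\rho{(qD)^2}\right]U_q ,$$
where $z=-\sqrt{a^2+q}$ near $q=0$. Thus $\Phi^{\rm soft}=c_0U_0+c_1\partial_qU_0+O(\epsilon^5)$, with
$$\begin{aligned}
\theta(2a)c_0&=\frac{2zE}{(qD)'-\kappa}\bigg|_{q_r}+2aE(0)+\frac{E(0)\rho(0)}a+2a\Big(\frac{E\rho}{D^2}\Big)'(0),\\
\theta(2a)c_1&=-\tfrac14\gamma p+O(\epsilon^5).
\end{aligned}\tag{15}$$
Here primes and arguments refer to $q$. Define $v=\epsilon\chi(\Delta)^2c_0$. Substituting $\rho(0)=q_r(D(q_r)-\kappa)$ in Eq. (15) and expanding gives the formula for $v$ in Eq. (5).

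It remains to compute
$$\rho(q)=\frac{\mathcal C\,(\Phi^t,U_q)}{\theta(2a)}+\frac{(\Lambda,U_q)}{2\theta(2a)}.\tag{16}$$

### A.3 The soft contribution

We need the crossing kernel $J(q,q')=(U^s_q,U^t_{q'})$, which is analytic and symmetric. Equation (12) gives $J(q,0)=\chi(\Delta)^2\omega(2a)$. The rest of $J$ is therefore divisible by $qq'$.

To find its coefficient, take $\delta_1=\delta_3=-a+t$ and $\delta_2=\delta_4=-a-t$. Make the pair $(24)$ of $U^t$ local, so that $q'=2at+t^2$. Equation (11) and one star–triangle step give
$$\log\frac J{\omega(2a)}=2\ell(z-t)-2\ell(z+t)+4\ell(a+t).$$
At fixed $q$ and $q'$ the kernel is even in $t$, by the relabeling $1\leftrightarrow2$, $3\leftrightarrow4$. The terms linear in $t$ therefore give
$$2a\,\partial_{q'}\log J\big|_{q'=0}=4\ell'(a)-4\ell'(z)=-2Bq+O(4).$$
Hence
$$J=\chi(\Delta)^2\theta(2a)\big[-2a+2Bqq'+O(6)\big].\tag{17}$$
The soft part of Eq. (16) is
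$$\rho^{\rm soft}=-\tfrac12\mathcal Cv-\tfrac12Bq\,\tau\,\mathcal C(\gamma p).\tag{18}$$

### A.4 The hard contribution

At $a=q=0$ the vertex $U$ is pointlike and has no hard component. The hard eigenvalues of a crossed-channel $U_q$ are thus $\hat U_q=O(a)+O(q)$, and in this region
$$k=\mathcal C\big(c_0\hat U_0+c_1\partial_q\hat U_0\big)+O(\epsilon^4)=O(\epsilon^2).$$
Up to $O(7)$, the hard part of $(\Phi^t,U_q)$ is the Plancherel sum of $-2k^2\hat U_q$. The sum runs over even spins for $\mathsf S,\mathsf T$ and over odd spins for $\mathsf A$.

Let $T^\pm$ be the complete Plancherel sum of $(\pm1)^{\rm spin}\,\hat U_0^2\hat U_q$. We evaluate it as a graph and subtract its soft part. In this subsection $\chi$ without an argument means $\chi(\Delta)$.

*Direct ladder.* Equation (12) and two star–triangle steps give
$$T^+=\chi^2\,\chi(b-2a-z)\,\chi(b-2a+z)=\chi^6\big[1+4Baq+8Ba^3+O(5)\big].$$

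*Crossed ladder.* With $t=a+z$ and $x_{14}^2=1$,
$$T^-=\chi^2\omega(2a)^2\int\frac{[dx_2][dx_3]\;e^{tL}}{(x_{12}^2x_{34}^2)^{h+2a}(x_{13}^2x_{24}^2)^{\Delta-t}} .$$
Replacing $e^{tL}$ by 1 factorizes the integral and gives
$$\chi^2\chi(\Delta-t)^2\chi(\Delta+t)^2=\chi^6\big[1+4Bat^2+O(5)\big].$$
The remainder converges, because $L$ vanishes at $x_2=x_1$ and at $x_3=x_4$. Its $a^2t^2$ coefficient is the integral of $2L^2+4L\log(x_{13}^2x_{24}^2)$ against the measure defining $Y$.

That measure is scale invariant, so any pair of points may be held fixed. The swap $1\leftrightarrow2$, $3\leftrightarrow4$ shows that $L\log(x_{23}^2/x_{14}^2)$ integrates to zero. Since $\log(x_{13}^2x_{24}^2)=\log(x_{23}^2/x_{14}^2)-L$ at $x_{14}^2=1$, the coefficient is $2Y-4Y$. Finally, $T^-$ depends on $t$ only through $q=t^2-2at$, so
$$T^-=\chi^6\big[1+4Baq-2Ya^2q+O(5)\big].$$

*Subtraction.* Both sums have the same soft part. By Eq. (13) it is the coefficient of $q'^2$ in
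$$\frac{\sqrt{a^2+q'}\;E(q')\,J(0,q')^2J(q,q')}{\theta(2a)^3D(q')^3}.$$
With Eq. (17), this coefficient is
$$\chi^6\big[1+4Baq+12R_2a^3-(10R_3+12R_1^2)a^4+O(5)\big].$$
We subtract it from $T^\pm$ and form the half-sum and half-difference. By symmetry in the three vertices, the hard sum of $\hat U_{q_1}\hat U_{q_2}\hat U_{q_3}$ over the spins of representation $r$ is
$$\chi^6a^2\big[2\xi_r-\sigma_rY(q_1+q_2+q_3)\big]+O(5).$$
Inserting Eq. (15) gives
$$\rho^{\rm hard}=-\tfrac14\tau\,\mathcal C\big[\xi(\mathcal Cv)^2\big]-\tfrac\epsilon{16}Y\,\mathcal C\big[\sigma(\mathcal Cv)\,\mathcal C(\gamma p)\big]+\tfrac18qY\,\mathcal C\big[\sigma(\mathcal Cv)^2\big].\tag{19}$$

### A.5 The irreducible graphs

Joining $\Lambda$ to $U_q$ produces four-regular vacuum graphs with no nontrivial four-edge cut. A graph with $j$ vertices enters at order $\epsilon^{j-1}$. Its weight is $(-1)^j\,24j/|{\rm Aut}|$, with the position of $U_q$ averaged over the vertices.

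There are four such graphs with $j\le7$. Let $\mathbb I$ be the sum of the three pairings of four $O(N)$ indices.

| graph | weight | period | contraction of $\mathbb I$'s |
|---|---|---|---|
| $K_5$ | $-1$ | $3Q$ | $3Nmk_3$ |
| octahedron | $3$ | $P_4$ | $Nmk_4$ |
| $\overline{C_7}$ | $-12$ | $P_5$ | $Nmk_5$ |
| $\overline{C_3\sqcup C_4}$ | $-7/2$ | $9Q^2$ | $3Nmnk_3$ |

The last period factorizes when its three mutually nonadjacent vertices are fixed [19]. The last column is the sum over pairings of $N^{\text{index loops}}$.

*Vertices.* We need $V$ through $O(\epsilon^3)$. To this order it is the sum of $\Phi^{\rm soft}$ over the three channels, plus the soft part of $\Lambda$. By Eq. (13) the latter is
$$-\frac{(\Lambda,U_0)}{2a}\,U_0=\frac{6k_3Qg^4}\epsilon\,\mathbb I\,U_0 .$$
Each $U$ carries the normalization $\chi(\Delta)^2$ of Eq. (10), which we absorb into its coefficient.

In a given channel, the coefficient of $U_0$ is then $\beta\,\mathbb I$ plus $c$ times the index pairing of that channel, where
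$$3\beta+c=\frac{v_{\mathsf S}+(N-1)v_{\mathsf T}}{N\epsilon},\qquad c=\frac{(\mathcal Cv)_{\mathsf A}}\epsilon\simeq\frac{mg}n .$$
The total pointlike coupling is $\lambda\mathbb I$, with $\lambda\simeq g$ given in Eq. (6). The corresponding total coefficient of $\partial_qU$ is $-\frac12k_3g^3\,\mathbb I$.

In these leading-order values we used the one-loop solution $\gamma=g\,\mathbf s$, $\epsilon=ng$. Treating all vertices as pointlike gives the first line of $\Sigma$. Their finite size matters to second order in $K_5$ and to first order in the octahedron.

*Finite size in $K_5$.* Consider $K_5$ with weights $b+w_e$, where the $w_e$ sum to zero at each vertex. These shifts form an irreducible representation of $S_5$. The period is therefore $3Q+Q'|w|^2+O(3)$, with $Q'$ as in Eq. (2).

Now place a $U$ at each vertex and give the edges independent dimensions $b+\delta_e$. If vertex $i$ pairs its neighbors as $(12)(34)$, define
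$$\Omega_i=\sum_{e\ni i}\delta_e,\qquad s_i(\delta)=\tfrac14(\delta_{i1}+\delta_{i2}-\delta_{i3}-\delta_{i4}),\qquad q_i=z_i^2-\tfrac1{16}\Omega_i^2-s_i^2 .$$
Suppose the pair $(34)$ is local and vertices 1 and 2 are pointlike. Then $q_i=-\Omega_is_i/2$, and Eq. (10) only shifts the weights, by $\Omega_i(\bar y_i+\tilde y_i)$. On the edges $(i1,i2,i3,i4,12,34)$,
$$4\bar y_i=(-1,-1,-1,-1,1,1),\qquad4\tilde y_i=(-1,-1,1,1,1,-1).$$
Making $(12)$ local instead reverses the signs of $\tilde y_i$ and $q_i$.

With the normalizations removed, the second-order term of the graph is a quadratic form in $\delta$ plus a linear form in the $q_i$. The two choices of local pair at one vertex fix the linear form. The quadratic form is then fixed by configurations in which only two vertices $i,j$ are not pointlike. At both we make the pair containing the edge $ij$ local.

Call $ij$ *closed* if the edges paired with it at its two ends complete a triangle, and *open* otherwise. Put $\bar w=\delta+\sum_i\Omega_i\bar y_i$. Then $|\tilde y_i|^2=\frac38$ and $\bar w\cdot\tilde y_i=-\frac32s_i(\bar w)$. For an open edge, $s_i(\bar y_j)=\frac18$ and $\tilde y_i\cdot\tilde y_j=\frac3{16}$; for a closed edge both vanish. The coefficient of $Q'$ is therefore
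$$|\bar w|^2+\sum_i\big(\tfrac38\Omega_i^2+6q_i\big)-\tfrac38\sum_{ij\ \rm open}\Omega_i\Omega_j .$$
At the physical point $\delta_e=-a$ one has $\bar w_e=a(1-j_e)$, where $j_e$ counts the vertices at which the two ends of $e$ are paired. Since $\sum_ej_e=10$, this gives $|\bar w|^2=2a^2n_{\rm cl}$, with $n_{\rm cl}$ the number of closed edges. The graph equals
$$3Q+Q'\Big[6\sum_iq_i+a^2(8n_{\rm cl}-30)\Big]+O(3).\tag{20}$$

*Finite size in the octahedron.* By symmetry, the first variation of its period is $P_4'$ times the total weight on its three diagonals. A vertex that pairs opposite neighbors puts weight $\Omega_i/2=-2a$ on a diagonal, and the other pairings put none. With $n_{\rm op}$ such vertices, the graph equals
$$P_4-2a\,n_{\rm op}P_4'+O(2).\tag{21}$$

*Index sums.* Uniform averages over channels give $n_{\rm cl}=10/3$ and $n_{\rm op}=2$. Only the $c$ terms correlate channels with indices.

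In $K_5$, the index pairings that close a given edge contribute $9Nm^2$. This exceeds one third of the total by $4Nm(N-1)$. In the octahedron, opposite pairing at a given vertex leaves $K_5$ and contributes $3Nmk_3$. Its excess over one third of the total is $-\frac23Nm(N-1)(N+6)$.

The test vertex $U_q$ carries the projector on $r$ divided by $\dim r$. For it, $3\beta+c=\mathbf s_r/(Nm)$ and $c=\mathbf t_r/[Nm(N-1)]$, with a further factor $\frac13$ because it occupies only one channel.

Equations (20) and (21) thus contribute the following terms to $(\Lambda,U_q)/\chi(\Delta)^2$:
$$-Q'\Big\{k_3\Big[g^4\big(6q-\tfrac{10}3a^2\big)-12k_3g^6\Big]\mathbf s+8a^2\Big[8(N-1)c^2g^2\,\mathbf s+\tfrac{16}3cg^3\,\mathbf t\Big]\Big\},$$
$$aP_4'\Big\{-4k_4g^5\,\mathbf s+\tfrac43(N+6)\big[5(N-1)cg^4\,\mathbf s+g^5\,\mathbf t\big]\Big\}.$$
Setting $a=ng/4$ and $c=mg/n$, and adding the pointlike terms, we obtain
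$$\rho^\Lambda=-\tfrac14\tau\Sigma-3k_3Q'g^4\,\mathbf s\,q .\tag{22}$$
The sum of Eqs. (18), (19) and (22) is linear in $q$, with the slope $\kappa$ of Eq. (5). Inserting it in Eq. (14) gives Eq. (4).

## Appendix B. Solving the equations

For a vector $f$, use the coordinates
$$f_1=\frac{f_{\mathsf S}}m,\qquad f_2=\frac1N\Big(f_1-\frac{f_{\mathsf T}}2\Big).$$
Crossing becomes
$$(\mathcal Cf)_1=f_1-(N-1)f_2+\frac{N-1}{2m}f_{\mathsf A},\qquad(\mathcal Cf)_2=-\frac{f_2}2+\frac{3f_{\mathsf A}}{4m},\qquad(\mathcal Cf)_{\mathsf A}=mf_2+\frac{f_{\mathsf A}}2 .$$
We have $\gamma_1=g$, $\gamma_2=u=\sum_ku_kg^k$, and $(\gamma^2)_2=H=g^2+4gu-2Nu^2$.

Write Eq. (4) as $p=2\tau_0\,\mathcal C(\gamma^2)+W$, with $\tau_0=e^{-A\epsilon/2}$ and $W=O(g^4)$. Its two components are
$$\epsilon u=(1-\tau_0)H+W_2,\qquad\epsilon g=mg^2+2\tau_0\big[mg^2-(N-1)H\big]+W_1.\tag{23}$$
Start from the one-loop solution $\epsilon=ng$, $u=0$. At order $g^{k+1}$, the first equation gives $u_k$ from lower orders, and the second then gives $\epsilon_k$. The series solution is therefore unique, and this recursion produces Table 1.

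For example, the terms proportional to $Y$ are
$$W_2=-\tfrac32(N+4)\,nYg^6,\qquad W_1=(N^3+30N^2+226N+472)\,Yg^6 .$$
They contribute $-\frac32(N+4)Y$ to $u_5$. Their contribution to $\epsilon_5$ is
$$W_1/g^6+12(N-1)(N+4)Y=(N^3+42N^2+262N+424)\,Y .$$

## Appendix C. Closed-form master integrals

We use the two-variable Selberg, Dotsenko–Fateev and Aomoto formulas, reviewed in Ref. [22] and understood by analytic continuation. Let
$$\Xi=|xy|^{\alpha_1-1}|(1-x)(1-y)|^{\alpha_2-1}|x-y|^{2\varrho},\qquad\alpha_3=1-\alpha_1-\alpha_2-2\varrho .$$
Let $I_1=(1,\infty)$, $I_2=(-\infty,0)$ and $I_3=(0,1)$. For $j\ne k$,
$$\int_{I_k\times I_k}\Xi=Z\sin\pi\alpha_k\,\sin\pi(\alpha_k+\varrho),\qquad
\int_{I_j\times I_k}\Xi=Z\cos\pi\varrho\,\sin\pi(\alpha_j+\varrho)\sin\pi(\alpha_k+\varrho),$$
$$Z=\frac{\Gamma(1+2\varrho)}{\pi^2\Gamma(1+\varrho)}\prod_{i=1}^3\Gamma(\alpha_i)\Gamma(\alpha_i+\varrho).$$
With $\Upsilon(x)=\Gamma(x)/\Gamma(1-x)$, the complex version is
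$$\int_{\mathbb C^2}\frac{d^2x\,d^2y}{\pi^2}\,\Xi^2=\frac{2\Upsilon(2\varrho)}{\Upsilon(\varrho)}\prod_{i=1}^3\Upsilon(\alpha_i)\Upsilon(\alpha_i+\varrho).$$

*The master $Q'$.* Take $\alpha_{1,2}=\frac12\pm t$ and $\varrho=-\frac14$. This is $K_5$ with $|w|^2=12h^2t^2$, so the relative change of the integral is $4h^2t^2Q'/Q$. Its dependence on $t$ is
$$\begin{aligned}
d=1:&\quad\Gamma(\tfrac12+t)\Gamma(\tfrac12-t)\Gamma(\tfrac14+t)\Gamma(\tfrac14-t)\,(2\cos^2\pi t+\cos\pi t),\\
d=2:&\quad\Upsilon(\tfrac14+t)\Upsilon(\tfrac14-t).
\end{aligned}$$
Since $\psi_1(\frac14)=\pi^2+8\mathrm G$ and $\psi_1(\frac34)=\pi^2-8\mathrm G$, the relative changes are $(8\mathrm G+\frac23\pi^2)t^2$ and $16\mathrm Gt^2$. This gives $Q'$ in Eq. (3).

*The master $Y$.* In the definition of $Y$, replace $L^2$ by $(x_{12}^2x_{34}^2)^{t}e^{tL}$ and call the result $I$. Without the factor $e^{tL}$, the integral is a chain of one-loop integrals and equals $I_0=\chi(b+2t)/\omega(-t)^2$.

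The term linear in $L$ is also a sum of chains. It equals $2t\,[2\ell'(t)-\ell'(2t)-\ell'(0)]\,I_0$. The higher terms converge at $t=0$. Hence
$$\log(I/I_0)=-2Bt^3+\tfrac12Yt^4+O(t^5).\tag{24}$$

In $d=1,2$, put $t=h\alpha$. The integrand of $I$ is $(|x(1-y)|\,\Xi)^d$, with $\alpha_1=\alpha_2=\alpha$ and $2\varrho=-\frac12-\alpha$. Write
$$2x(1-y)=(x+y-2xy)+(x-y).$$
Aomoto's integration-by-parts identities replace $x+y-2xy$ by the constant $(\alpha+\varrho)/(2\alpha+\varrho)$. A factor $|x-y|^d$ raises $\varrho$ by $\frac12$.

In $d=2$, symmetrizing in $x$ and $y$ turns $4|x(1-y)|^2$ into $|x+y-2xy|^2+|x-y|^2$. Therefore
$$\frac I{I_0}=\frac{\Upsilon(\frac12-\alpha)^2\,\Upsilon(\frac14+\frac\alpha2)\Upsilon(\frac34+\frac\alpha2)}{2\Upsilon(\frac12-2\alpha)}
\Big[\Upsilon(\tfrac34+\tfrac\alpha2)\Upsilon(\tfrac14-\tfrac{3\alpha}2)+\Upsilon(\tfrac14+\tfrac\alpha2)\Upsilon(\tfrac34-\tfrac{3\alpha}2)\Big].$$
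The part of its logarithm that is even in $\alpha$ is $\log\cosh(16\mathrm G\alpha^2)+O(\alpha^6)$. Equation (24) gives $Y=256\,\mathrm G^2$.

In $d=1$, symmetrizing turns $2|x(1-y)|$ into $|x-y|$ when exactly one variable lies in $(0,1)$, and into $|x+y-2xy|$ otherwise. With $S_\pm=\sin\pi(\frac14\pm\frac\alpha2)$, the nine regions sum to
$$\begin{aligned}
I=\frac{\Gamma(\alpha)^2\Gamma(\frac12-\alpha)^2}{\pi^2}\bigg[&2S_-\cos^2\!\pi\alpha\,\frac{\Gamma(\frac34+\frac\alpha2)^2\,\Gamma(\frac14-\frac{3\alpha}2)}{\Gamma(\frac34-\frac\alpha2)}\\
&+4S_+^2\sin\pi(\tfrac14+\tfrac{3\alpha}2)\,\frac{\Gamma(\frac14+\frac\alpha2)^2\,\Gamma(\frac34-\frac{3\alpha}2)}{\Gamma(\frac14-\frac\alpha2)}\bigg].
\end{aligned}$$
By the reflection formula, the even part of $\log(\alpha^2I/4)$ is
$$\log\frac{\pi\alpha}{\sin\pi\alpha}+\tfrac12\log\cos\pi\alpha+\log\cosh\big[(8\mathrm G+\tfrac34\pi^2)\alpha^2\big]+O(\alpha^6).$$
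The even part of $\log(\alpha^2I_0/4)$ is $-\frac1{12}\pi^2\alpha^2-\frac7{1440}\pi^4\alpha^4+O(\alpha^6)$. Equation (24) then gives $Y=(32\mathrm G+3\pi^2)^2-\pi^4$, which is the value in Eq. (3).

*The master $P_4'$.* Appendix A of Ref. [4] gives, for $N=1$,
$$\begin{aligned}
46656\,C_5\big|_{d=1}={}&-1536P_5+96(7A-\pi)P_4+384\pi\Gamma(\tfrac14)^4F_--1728Q^2\\
&+16Q(45A^2+319\pi^2+3576\mathrm G)-196608\,\mathrm G^2-36864\pi^2\mathrm G\\
&-15A^4-30\pi^2A^2+708\pi^3A+21552A\zeta_3-1619\pi^4,\\
972\,C_5\big|_{d=2}={}&-32P_5+56P_4\log2-36Q^2+(240\log^22+596\mathrm G)Q\\
&-1024\,\mathrm G^2+449\zeta_3\log2-80\log^42 .
\end{aligned}$$
We equate these with Eq. (9), using the values of $Q'$ and $Y$ just derived. All terms cancel except those containing $P_4'$, $P_4$ and $F_-$. Solving for $P_4'$ completes Eq. (3).
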